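\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{introTheorem}{Theorem}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Okounkov Semigroups of Rational Mori Dream Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

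\begin{abstract}
We give an obstruction to the finite generation of global Okounkov semigroups which applies to all valuations of full rank at once. It yields smooth rational Mori dream spaces of Picard number two, in every dimension at least three, whose Cox rings have no finite Khovanskii basis for any homogeneous valuation of full rank. More precisely, a very general hypersurface of bidegree $(1,d)$ in $\bP^k\times\bP^2$, with $k\geq2$ and $d\geq3$, admits such a basis if and only if $d\leq k+3$. We also classify the del Pezzo surfaces which carry an admissible flag with finitely generated global semigroup. Those of degree one never do.
\end{abstract}

\maketitle

\section{Introduction}

Robert Lazarsfeld and Mircea Musta\c{t}\u{a} asked whether a Fano variety, or more generally a Mori dream space, has a flag with rational polyhedral global Okounkov body, cf.\ \cite[Problem 7.1]{LM}. They settled the toric case. Jos\'e Gonz\'alez \cite{Go} treated projectivized rank two toric vector bundles, and Lars Petersen \cite{Pe} rational complexity-one $T$-varieties.

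For applications to degenerations one needs more than polyhedrality. Dave Anderson's toric degenerations \cite{An} require a finitely generated value semigroup. To degenerate the Cox ring together with its grading, one needs the \emph{global} semigroup $\Gamma_\nu(X)$ to be finitely generated (see (\ref{subsec:semigroup})). In the language of Kiumars Kaveh and Christopher Manon \cite{KM}, the Cox ring must have a finite Khovanskii basis. Nathan Ilten and Manon \cite{IM} found such bases for normal rational affine $T$-varieties of complexity one. Georg Merz \cite{Me} studied finite generation on del Pezzo surfaces, and Elisa Postinghel and Stefano Urbinati \cite{PU} proposed a construction for arbitrary smooth Mori dream spaces by means of tropical compactifications. In the other direction, torsion conditions in Jacobians obstruct finite generation on curves, see \cite[Example 1.7]{LM} and the work of Ilten and Milena Wrobel \cite{IW}.

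We show that finite generation can fail for every valuation, even on a smooth rational Mori dream space whose only nontrivial contractions map onto projective spaces. The reason is that the torsion condition for curves is inherited by a single fiber of any fibration by curves (Theorem \ref{thm:fiber}).

\begin{introTheorem}
Let $\pi:X\to Z$ be a flat morphism of smooth projective varieties whose fibers are integral curves, and let $A$ be ample on $X$. If $\Gamma_\nu(X)$ is finitely generated for a valuation $\nu$ of full rank with center $x$, then the restriction of some multiple of $A$ to the fiber through $x$ has a section vanishing only at $x$.
\end{introTheorem}

\noindent
Here $\nu$ need not be compatible with $\pi$ in any way. It may come from a flag on any birational model of $X$, or from no flag at all. Combining this obstruction with the theorem of Mumford and Roitman on zero-cycles, we obtain a sharp result (Theorem \ref{thm:bundles}).

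\begin{introTheorem}
Let $k\geq2$ and $d\geq3$, and let $X\subset\bP^k\times\bP^2$ be a very general hypersurface of bidegree $(1,d)$. Then $X$ is a smooth rational Mori dream space, and it has a flag with rational polyhedral global Okounkov body. A valuation $\nu$ of full rank with $\Gamma_\nu(X)$ finitely generated exists if and only if $d\leq k+3$.
\end{introTheorem}

\noindent
The first negative case is $(k,d)=(2,6)$. It is the projectivization of a rank two vector bundle on $\bP^2$, so it differs from the varieties of \cite{Go} only in that the bundle is not toric.

The same method applies to flags on Fano surfaces (Theorem \ref{thm:dP}).

\begin{introTheorem}
A smooth del Pezzo surface has an admissible flag with finitely generated global semigroup if and only if it has degree at least three, or it has degree two and its branch quartic has a hyperflex.
\end{introTheorem}

These results concern finite generation. They do not decide the polyhedrality question of \cite{LM} for Fano varieties, and the last theorem says nothing about flags on blow-ups of the surface.

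Section \ref{sec:prelim} collects the facts on valuations and semigroups that we use. Section \ref{sec:fibrations} establishes the obstruction. We apply it to projective bundles over the plane in Section \ref{sec:bundles}, and to del Pezzo surfaces in Section \ref{sec:dP}.

\section{Preliminaries}
\label{sec:prelim}

The following conventions are in force throughout.
\begin{itemize}
\item[--] Varieties are integral and defined over $\bC$. Valuations are trivial on $\bC$.
\item[--] $X$ is a smooth projective variety of dimension $n$.
\item[--] \emph{Very general} means outside a countable union of proper closed subsets.
\end{itemize}

\subsection{Valuations of Full Rank}
\label{subsec:val}
A \emph{valuation of full rank} on $X$ is a surjective valuation $\nu:\bC(X)^*\to\bZ^n$, where $\bZ^n$ carries an arbitrary total group order. By Abhyankar's inequality its residue field is $\bC$. Hence its center $x\in X$ is a closed point, and a finite-dimensional subspace $U\subset\bC(X)$ takes exactly $\dim U$ values on its non-zero elements.

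For a non-zero section $s$ of a line bundle, $\nu(s)$ denotes the value of a local equation of its divisor at $x$. An \emph{admissible flag} $X=Y_0\supset\dots\supset Y_n=\{x\}$ consists of subvarieties of codimension $0,\dots,n$ which are smooth at $x$. Successive orders of vanishing along it define a valuation $\nu_{Y_\bullet}$ of full rank for the lexicographic order, cf.\ \cite[Section 1]{LM}.

\subsection{Global Okounkov Semigroups}
\label{subsec:semigroup}

\begin{definition}
The \emph{global Okounkov semigroup} of $\nu$ is
\[\Gamma_\nu(X):=\{(\nu(s),D)\mid D\in\pic(X),\ 0\neq s\in H^0(X,D)\}\subset\bZ^n\times\pic(X).\]
\end{definition}

Suppose that $\pic(X)$ is a lattice. Then $\Gamma_\nu(X)$ is the value semigroup of the Cox ring for the homogeneous valuation induced by $\nu$, and a \emph{Khovanskii basis} is a set of homogeneous elements whose values generate it. For $\nu=\nu_{Y_\bullet}$, the closed convex cone spanned by $\Gamma_\nu(X)$ is the global Okounkov body $\Delta_{Y_\bullet}(X)$. We will use the following standard criterion.

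\begin{lemma}
\label{lem:gordan}
A submonoid $\Gamma\subset\bZ^N$ is finitely generated if and only if it lies in the cone spanned by finitely many of its elements.
\end{lemma}

\begin{proof}
Suppose that $\gamma_1,\dots,\gamma_l\in\Gamma$ span a cone $\sigma\supset\Gamma$. Then $\bC[\sigma\cap\bZ^N]$ is a finite module over the noetherian ring $\bC[\sum\bN\gamma_i]$, and so is its submodule $\bC[\Gamma]$. The converse is clear.
\end{proof}

\begin{example}
\label{ex:curve}
Let $C\subset\bP^2$ be a smooth curve of degree $d$, and let $p\in C$. Denote by $\Gamma_p(C)$ the monoid of pairs $(\ord_p(g|_C),\deg g)$, where $g$ runs over the forms not vanishing on $C$. By Riemann--Roch, its closed cone is spanned by $(0,1)$ and $(d,1)$. Thus $\Gamma_p(C)$ is finitely generated exactly when some curve meets $C$ only at $p$, cf.\ \cite[Example 1.7]{LM}.
\end{example}

\subsection{Extensions of Valuations}
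\label{subsec:ext}
Let $L/L_0$ be a finite field extension and $\nu_0$ a valuation of $L_0$. The \emph{ramification index} of an extension of $\nu_0$ to $L$ is the index of the value group of $\nu_0$ in that of the extension. The fundamental inequality implies that the ramification indices of all extensions add up to at most $[L:L_0]$, cf.\ \cite[Theorem 3.3.4]{EP}.

\begin{lemma}
\label{lem:centers}
Let $W\to V$ be a finite surjective morphism of varieties with $V$ normal, and let $\nu_0$ be a valuation of $\bC(V)$ centered at a closed point $v$. Then every point of $W$ over $v$ is the center of an extension of $\nu_0$ to $\bC(W)$.
\end{lemma}

\begin{proof}
Let $\widetilde W$ be the normalization of $V$ in a Galois closure of $\bC(W)/\bC(V)$. Any extension of $\nu_0$ to $\bC(\widetilde W)$ is centered at a point over $v$. Since $V$ is normal, the Galois group permutes these points transitively, so each of them is the center of an extension. They surject onto the points of $W$ over $v$.
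\end{proof}

\section{Fibrations by Curves}
\label{sec:fibrations}

In this section $n\geq2$, and $\pi:X\to Z$ is a morphism onto a smooth projective variety of dimension $n-1$ with $\pi_*\cO_X=\cO_Z$. We fix an ample divisor $A$ on $X$ and write $\delta$ for its degree on the generic fiber $X_\eta$. Let $\nu$ be a valuation of full rank with center $x$, and put
\[z:=\pi(x),\qquad \Lambda:=\nu(\bC(Z)^*)\subset\bZ^n.\]
Abhyankar's inequality for $\bC(Z)/\bC$ and for $\bC(X)/\bC(Z)$ shows that $\Lambda$ has rank $n-1$.

\subsection{A Totally Ramified Pencil}

\begin{proposition}
\label{prop:pencil}
Assume that $\Gamma_\nu(X)$ is finitely generated. Then for all sufficiently divisible $m$ there are $s_0,s_1\in H^0(X_\eta,mA)$ without common zeros such that $h:=s_1/s_0$ satisfies
\[[\bZ^n:\Lambda+\bZ\nu(h)]=[\bC(X):\bC(Z)(h)]=m\delta.\]
In particular, $\nu$ is the only extension to $\bC(X)$ of its restriction to $\bC(Z)(h)$.
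\end{proposition}

\begin{proof}
Fix a very ample divisor $H$ on $Z$, and consider the monoid
\[\Gamma:=\{(\nu(s),l,m)\mid l,m\in\bN,\ 0\neq s\in H^0(X,l\pi^*H+mA)\}.\]
Let $D_1,\dots,D_N\in\pic(X)$ be the degrees of generators of $\Gamma_\nu(X)$. Then $\Gamma$ is an image of the monoid of solutions $(a,l,m)\in\bN^{N+2}$ of $\sum a_iD_i=l\pi^*H+mA$. By Gordan's lemma, $\Gamma$ has finitely many generators $(v_i,l_i,m_i)$.

Write $\Gamma_m\subset\bZ^n\times\bZ$ for the slice of $\Gamma$ with last coordinate $m$. Sections of $l\pi^*H$ come from $Z$, and every rational function on $Z$ is a quotient of two of them. Hence $\Gamma_0$ generates the group $\Lambda\times\bZ$, and it has $h^0(Z,lH)$ elements of degree $l$.

Choose a surjection $\lambda:\bZ^n\to\bZ$ vanishing on $\Lambda$, and put
\[c:=[\ker\lambda:\Lambda],\qquad \alpha:=\min_{m_i>0}\frac{\lambda(v_i)}{m_i},\qquad \beta:=\max_{m_i>0}\frac{\lambda(v_i)}{m_i}.\]
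The generators with $m_i=0$ satisfy $\lambda(v_i)=0$. So $m\alpha\leq\lambda\leq m\beta$ on $\Gamma_m$, and $\Gamma_m$ meets at most
\[N_m:=c\,\big(m(\beta-\alpha)+1\big)\]
cosets of $\Lambda\times\bZ$.

Next, $\Gamma_m$ is a finite union of translates $w_j+\Gamma_0$, where the $w_j$ come from sums of generators with $m_i>0$. The translates belonging to one coset lie in a single translate of $\Gamma_0$. Indeed, if $w_j-w_1=a_j-b_j$ with $a_j,b_j\in\Gamma_0$, then all of them lie in $w_1-\sum_jb_j+\Gamma_0$. Counting values as in (\ref{subsec:val}), we find an integer $l_0$, depending on $m$, with
\[h^0(X,l\pi^*H+mA)\leq N_m\cdot h^0(Z,(l+l_0)H)\qquad\text{for all }l\geq0.\]
Divide by $h^0(Z,lH)$ and let $l\to\infty$. The left hand side tends to the rank of $\pi_*\cO_X(mA)$, so $h^0(X_\eta,mA)\leq N_m$. Letting $m\to\infty$ now gives
\[\delta\leq c\,(\beta-\alpha).\]

Let $m$ be a common multiple of the positive $m_i$. Take sections representing generators at which $\alpha$ and $\beta$ are attained, raise them to powers of $A$-degree $m$, and trivialize $H$ near $z$. This gives $s_0,s_1\in H^0(X_\eta,mA)$ whose quotient $h$ has $\lambda(\nu(h))=m(\beta-\alpha)>0$. In particular no multiple of $\nu(h)$ lies in $\Lambda$. Hence $h$ is transcendental over $\bC(Z)$, and $\nu$ has value group $\Lambda+\bZ\nu(h)$ on $\bC(Z)(h)$. By (\ref{subsec:ext}),
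\[m\delta\leq c\,m(\beta-\alpha)=[\bZ^n:\Lambda+\bZ\nu(h)]\leq[\bC(X):\bC(Z)(h)]\leq m\delta.\]
So equality holds throughout. The last equality says that $s_0$ and $s_1$ have no common zero. The one before it leaves no room in the fundamental inequality for a second extension.
\end{proof}

\begin{corollary}
\label{cor:ramified}
Let $n=2$, and let $\nu$ come from an admissible flag $X\supset C\supset\{x\}$ such that $C$ dominates $Z$. If $\Gamma_\nu(X)$ is finitely generated, then the fiber $F$ through $x$ meets $C$ only at $x$.
\end{corollary}

\begin{proof}
Let $e$ be the local intersection number of $F$ and $C$ at $x$. Then $\Lambda=\bZ\cdot(0,e)$, so Proposition \ref{prop:pencil} gives $e\,|\ord_Ch|=m\delta$. On $X_\eta$, the curve $C$ is a point of degree $C\cdot F$, and $h$ is a function of degree $m\delta$. Thus $(C\cdot F)\,|\ord_Ch|\leq m\delta$, which means that $e\geq C\cdot F$.
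\end{proof}

\subsection{Specialization to the Fiber}

\begin{theorem}
\label{thm:fiber}
Assume that $\pi$ is flat over a neighborhood of $z$ and that the fiber $X_z$ is integral. If $\Gamma_\nu(X)$ is finitely generated, then for some $m\geq1$ there is a section of $mA|_{X_z}$ whose zero set is $\{x\}$.
\end{theorem}

\begin{proof}
Take $m,s_0,s_1,h$ as in Proposition \ref{prop:pencil}. We choose $m$ so large that $\pi_*\cO_X(mA)$ is locally free and commutes with base change over a neighborhood $Z^\circ$ of $z$ over which $\pi$ is flat.

The pencil $\langle s_0,s_1\rangle$ is a rational section of the Grassmann bundle of $2$-planes in this vector bundle. Let $Z'$ be the normalization of the closure of this section. It is proper and birational over $Z^\circ$, so $\nu|_{\bC(Z)}$ has a center $z'\in Z'$, which is a closed point over $z$. From now on we shrink $Z'$ around $z'$ as needed.

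Put $X':=X\times_ZZ'$. It is flat over $Z'$, with generic fiber $X_\eta$ and with fiber $X_z$ over $z'$. A frame of the tautological subbundle gives sections $u_0,u_1$ of $mA$ on $X'$. They span $\langle s_0,s_1\rangle$ on $X_\eta$, and they are linearly independent on $X_z$. The function $g:=u_1/u_0$ satisfies $\bC(Z)(g)=\bC(Z)(h)$. Since the residue field of $\nu$ is $\bC$, a constant change of frame achieves $\nu(g)>0$. Identify $\bC(Z)(g)$ with the function field of $Z'\times\bP^1$ via $g=t_1/t_0$. The restriction $\nu_0$ of $\nu$ to this field is then centered at $(z',0)$.

Now consider
\[W:=\{t_0u_1=t_1u_0\}\subset X'\times\bP^1.\]
Its equation is non-zero on the integral scheme $X_z\times\bP^1$, so we may assume that $W$ is flat over $Z'$. As $s_0$ and $s_1$ have no common zero, the generic fiber of $W$ is the graph of $g$ on $X_\eta$. Therefore $W$ is integral with function field $\bC(X)$.

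The fiber of the proper morphism $W\to Z'\times\bP^1$ over $(z',0)$ is the zero scheme of $u_1|_{X_z}$. It is finite, because $X_z$ is an integral curve and $u_1|_{X_z}\neq0$. So the morphism is finite over a neighborhood of $(z',0)$. By Lemma \ref{lem:centers}, every point of this fiber is the center of an extension of $\nu_0$. The only extension is $\nu$, and its center on $W$ maps to $x\in X$. Hence $u_1|_{X_z}$ vanishes exactly at $x$.
\end{proof}

\section{Projective Bundles over the Plane}
\label{sec:bundles}

Let $k\geq2$ and $d\geq3$. For forms $f_0,\dots,f_k\in\bC[y_0,y_1,y_2]$ of degree $d$ without a common zero in $\bP^2$, we consider
\[X:=\{x_0f_0+\dots+x_kf_k=0\}\subset\bP^k\times\bP^2.\]
This is the projectivization of a vector bundle of rank $k$ on $\bP^2$. So $X$ is smooth and rational of dimension $n=k+1$, and $\pic(X)=\bZ^2$. Every line bundle on $\bP^k\times\bP^2$ has vanishing $H^1$. Hence the Cox ring of $X$ is
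\[R=\bC[x_0,\dots,x_k,y_0,y_1,y_2]/(x_0f_0+\dots+x_kf_k),\]
and $X$ is a Mori dream space.

\begin{theorem}
\label{thm:bundles}
Let $f_0,\dots,f_k$ be very general.
\begin{enumerate}
\item There is an admissible flag for which $\Delta_{Y_\bullet}(X)$ is rational polyhedral.
\item If $d\leq k+3$, there is an admissible flag whose global semigroup is finitely generated.
\item If $d\geq k+4$, then $\Gamma_\nu(X)$ is not finitely generated for any valuation $\nu$ of full rank.
\end{enumerate}
\end{theorem}

The proof is given in (\ref{subsec:proofBundles}), after two preparations.

\subsection{Linear Flags}
Suppose that $C:=\{f_0=0\}$ is smooth, and let $p\in C$ be a point with $f_1(p)\neq0$. Put
\[Y_j:=X\cap\{x_k=\dots=x_{k-j+1}=0\}\quad(1\leq j\leq k),\qquad Y_n:=\{([1:0:\dots:0],p)\}.\]
Then $Y_k\cong C$, and $Y_\bullet$ is admissible. Write $\nu=\nu_{Y_\bullet}$, and let $e_1,\dots,e_n$ be the standard basis of $\bZ^n$. We have $\nu(x_0)=0$ and $\nu(x_i)=e_{k+1-i}$ for $i\geq1$. The equation of $X$ gives $\nu(f_0)=\nu(x_1)$. For a form $g(y)$ not divisible by $f_0$, we have $\nu(g)=\ord_p(g|_C)\,e_n$.

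\begin{lemma}
\label{lem:linear}
The semigroup $\Gamma_\nu(X)\subset\bZ^n\times\bZ^2$ is generated by
\[(\nu(x_i);1,0)\ \ (0\leq i\leq k),\qquad(\nu(x_1);0,d),\qquad(je_n;0,b)\ \ \big((j,b)\in\Gamma_p(C)\big).\]
\end{lemma}

\begin{proof}
Let $\cB$ contain one form for each element of $\Gamma_p(C)$. Then $\cB$ maps to a basis of $\bC[y]/(f_0)$, so the products $f_0^{\,c}g$ with $c\geq0$ and $g\in\cB$ form a basis of $\bC[y]$. Using $x_0f_0=-\sum_{i\geq1}x_if_i$ and induction on the degree in $x_0$, we see that $R$ is spanned by the elements
\[x_0^{a_0}\cdots x_k^{a_k}f_0^{\,c}\,g\qquad\text{with } g\in\cB \text{ and } a_0c=0.\]
Such an element is determined by its value and its bidegree. Indeed, the value gives $a_2,\dots,a_k$, the sum $a_1+c$, and $\ord_p(g|_C)$. The degree in $x$ then gives $a_0+a_1$, hence $a_0-c$, and so $a_0$, $c$ and $a_1$. Finally the degree in $y$ gives $\deg g$, and thus $g$. It follows that each non-zero homogeneous element of $R$ has the value of one of these products of the same bidegree.
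\end{proof}

\subsection{A Lemma on Plane Curves}
Let $C=\{f=0\}$ be any plane curve of degree $d$. We call $p\in C$ a \emph{torsion point} if there is a form $g$ with $\{f=g=0\}=\{p\}$.

To bound the family of curves with a torsion point, we use the theorem of Mumford and Roitman in the following form: if $W$ is a smooth complex projective variety with $\CH_0(W)\otimes\bQ\cong\bQ$, then $H^0(W,\Omega_W^j)=0$ for all $j>0$, see \cite{BS} and \cite[Chapter 10]{Vo}. The passage from plane curves to hypersurfaces below is the Grassmannian technique of Eric Riedl and David Yang \cite{RY}.

\begin{lemma}
\label{lem:codim}
The curves of degree $d\geq3$ with a torsion point lie in a countable union of closed subsets of codimension at least $d-3$ in $|\cO_{\bP^2}(d)|$.
\end{lemma}

\begin{proof}
Let $V_r$ be the space of polynomials of degree at most $d$ on $\bC^r$ which vanish at the origin. Its non-zero elements define pointed hypersurfaces of degree $d$ in $\bP^r$. For $m\geq1$, let $T\subset V_2$ be the set of curves for which the origin is a torsion point with $\deg g=m$. It is constructible and $\GL_2$-invariant. Let $B_2$ be an irreducible component of its closure, and let $c_2$ be its codimension. We will show that $c_2\geq d-2$. This suffices, since $\mathrm{PGL}_3$ is transitive on $\bP^2$ and forgetting the marked point lowers the codimension by at most one.

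Given a closed irreducible $\GL_r$-invariant subset $B_r\subset V_r$ of codimension $c_r$, put
\[I:=\{(F,\Pi)\mid F|_\Pi\in B_r\}\subset V_{r+1}\times\bP^r,\]
where $\bP^r$ parametrizes the linear hyperplanes $\Pi\subset\bC^{r+1}$. Restriction to $\Pi$ is a surjective linear map, so $I$ is closed and irreducible of codimension $c_r$. Its image $B_{r+1}\subset V_{r+1}$ is closed, irreducible and $\GL_{r+1}$-invariant. From $I\subset B_{r+1}\times\bP^r$ we get $c_{r+1}\leq c_r$.

Suppose that $c_{r+1}=c_r$, so that $I=B_{r+1}\times\bP^r$. Let $f\in B_r$, let $\ell$ be a linear form on $\bC^r$, and let $q$ be a polynomial of degree at most $d-1$. With $t$ denoting the last coordinate of $\bC^{r+1}$, the polynomial $f+tq$ lies in $B_{r+1}$. Restricting it to $\{t=\ell\}$ gives $f+\ell q\in B_r$. The products $\ell q$ span $V_r$, so $B_r=V_r$. Thus the numbers $c_r$ decrease strictly until they reach zero.

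Assume now that $c_2\leq d-3$. Then $B_N=V_N$ for $N:=d-1$. By induction on $r$, the polynomials having a plane section in $T$ contain a dense constructible subset of $B_r$. So a general pointed hypersurface of degree $d$ in $\bP^N$ has a plane section on which the marked point is a torsion point. Consequently there is a smooth hypersurface $W\subset\bP^N$ of degree $d$, with hyperplane class $H$, such that
\[md\,[p]=m\,H^{N-1}\quad\text{in }\CH_0(W)\]
for all $p$ in a dense open subset of $W$. Every zero-cycle can be moved into this subset, so $\CH_0(W)\otimes\bQ\cong\bQ$. But $W$ has positive dimension and trivial canonical bundle. This contradicts the theorem of Mumford and Roitman.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bundles}}
\label{subsec:proofBundles}
Part (1) follows from Lemma \ref{lem:linear} and Example \ref{ex:curve}. Explicitly, $\Delta_{Y_\bullet}(X)$ is spanned by the $(\nu(x_i);1,0)$ together with $(\nu(x_1);0,d)$, $(0;0,1)$ and $(de_n;0,1)$.

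For (2), let $\Sigma\subset|\cO_{\bP^2}(d)|$ be the closed irreducible set of curves having contact of order at least $d$ with some line at some point. It contains the smooth curve
\[y_1^d+y_2(y_0^{d-1}+y_2^{d-1})=0.\]
Pointed lines depend on three parameters, each of them imposes $d$ linear conditions, and a smooth curve of degree $d\geq3$ has only finitely many flexes. So $\Sigma$ has codimension $d-3$. If $k\geq d-3$, the general linear system $\langle f_0,\dots,f_k\rangle$ therefore contains a smooth member of $\Sigma$. After a linear change of the $x_i$, this member is $C=\{f_0=0\}$, and $f_1$ does not vanish at the point of contact $p$. By Example \ref{ex:curve} and Lemma \ref{lem:linear}, the semigroup of the associated linear flag is finitely generated.

For (3), let $d\geq k+4$. The non-integral curves form a closed subset of codimension $d-1>k$ in $|\cO_{\bP^2}(d)|$. The subsets of Lemma \ref{lem:codim} have codimension at least $d-3>k$. A very general $k$-dimensional linear system misses all of them. So the projection $\pi:X\to\bP^k$ is flat, and each fiber is an integral plane curve without torsion points.

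Suppose that some $\Gamma_\nu(X)$ is finitely generated. Theorem \ref{thm:fiber} with $A=\cO(1,1)$ gives a fiber $C$ and a section of $\cO_C(m)$ vanishing at exactly one point. This section is the restriction of a form on $\bP^2$. Hence $C$ has a torsion point, a contradiction. \qed

\begin{remark}
Kaveh and Manon \cite{KM} attach a valuation of full rank with a finite Khovanskii basis to every maximal prime cone of a tropical variety. So for $d\geq k+4$, no presentation of the very general ring $R$ by bihomogeneous generators has such a cone, however many generators one adds. The statement is about degenerations of the fixed ring $R$. It does not exclude toric limits obtained by first specializing the $f_i$.
\end{remark}

\section{Del Pezzo Surfaces}
\label{sec:dP}

Let $S$ be a smooth del Pezzo surface with canonical class $K$. A \emph{line} on $S$ is a $(-1)$-curve, and a \emph{conic class} is the fiber class of a conic bundle $S\to\bP^1$. We use the standard facts on these surfaces from \cite[Chapter 8]{Do}.

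If $K^2=2$, then $S$ is a double plane branched along a smooth quartic. Two lines have intersection number two exactly when they lie over the same bitangent, and their sum is then anticanonical. They are tangent to each other exactly when the bitangent meets the quartic in a single point, a \emph{hyperflex}.

\begin{theorem}
\label{thm:dP}
The surface $S$ has an admissible flag $S\supset C\supset\{p\}$ with finitely generated global semigroup if and only if $K^2\geq3$, or $K^2=2$ and the branch quartic has a hyperflex.
\end{theorem}

The proof occupies (\ref{subsec:proofdP}).

\subsection{A Lemma on Blow-Downs}
Let $K^2=9-r$ with $r\in\{7,8\}$. Denote by $\cH$ the finite set of classes $H=\sigma^*\cO(1)$, where $\sigma:S\to\bP^2$ contracts $r$ disjoint lines. We say that $H$ \emph{avoids} $p$ if none of these lines contains $p$.

\begin{lemma}
\label{lem:blowdown}
Assume that the flag $S\supset C\supset\{p\}$ has finitely generated global semigroup, and that $H\in\cH$ avoids $p$. Then $H\cdot C\leq1$, unless $r=7$ and two lines are tangent at $p$.
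\end{lemma}

\begin{proof}
Suppose that $e:=H\cdot C\geq2$. The plane curve $\sigma(C)$ has degree $e$ and is smooth at $\sigma(p)$. Let $\tau$ be its tangent there, and let $m_i$ be its multiplicities at the blown-up points $q_1,\dots,q_r$.

Projection from $q_i$ is a conic bundle on $S$ of degree $e-m_i\geq1$ on $C$. By Corollary \ref{cor:ramified}, the line joining $\sigma(p)$ to $q_i$ has contact of order $e-m_i$ with $\sigma(C)$ at $\sigma(p)$. So $m_i=e-1$ whenever $q_i\notin\tau$. No three of the $q_i$ are collinear, so this holds for at least $r-2$ of them. B\'ezout's theorem for the line through two such points gives $2(e-1)\leq e$, hence $e=2$.

No six of the $q_i$ lie on a conic. Therefore $r=7$, five of the points lie on $\sigma(C)$, and the other two lie on $\tau$. Then $C$ and the strict transform of $\tau$ are lines which are tangent at $p$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dP}}
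\label{subsec:proofdP}
\emph{Necessity.} Let $K^2=1$, or let $K^2=2$ and assume that there is no hyperflex. Suppose that the flag $S\supset C\supset\{p\}$ has finitely generated global semigroup.

First we bound the number of lines $\ell_1,\dots,\ell_t$ through $p$. The classes $v_i:=\ell_i+K/K^2$ lie in the negative definite space $K^\perp$, and $v_i\cdot v_j=\ell_i\cdot\ell_j-1/K^2$. If $K^2=2$, then
\[0\geq\Big(\sum v_i\Big)^2\geq-\frac{3t}{2}+\frac{t(t-1)}{2},\]
so $t\leq4$. If $K^2=1$, the $v_i$ are non-zero vectors with pairwise non-acute angles in a euclidean space of dimension eight, so $t\leq16$.

The Weyl group of $S$ is transitive on $\cH$, on the lines, and on the conic classes. These sets have $576$, $56$ and $126$ elements for $r=7$, and $17280$, $240$ and $2160$ elements for $r=8$. A fixed $H\in\cH$ contracts $r$ lines. It has degree at most one on exactly $r+\binom r2$ lines, $r$ conic classes, and one element of $\cH$. Double counting gives the following proportions of $\cH$.
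\[\begin{array}{l|cc}
\text{condition on }H & r=7 & r=8\\ \hline
H\text{ contracts a given line} & 1/8 & 1/30\\
H\cdot\ell\leq1\text{ for a given line }\ell & 1/2 & 3/20\\
H\cdot F\leq1\text{ for a given conic class }F & 1/18 & 1/270\\
H\cdot H'\leq1\text{ for a given }H'\in\cH & 1/576 & 1/17280
\end{array}\]

By the first row, some $H$ avoids $p$. Lemma \ref{lem:blowdown} then shows that $C$ is a line, or has a conic class, or has class in $\cH$. The same lemma says that every $H\in\cH$ satisfies $H\cdot C\leq1$ or contracts a line through $p$ different from $C$. But the proportion of such $H$ is at most
\[\tfrac3{20}+\tfrac{16}{30}\ \ (r=8),\qquad \tfrac12+\tfrac38\ \ (r=7,\ C\text{ a line}),\qquad \tfrac1{18}+\tfrac48\ \ (r=7,\text{ otherwise}).\]
All three numbers are smaller than one, a contradiction.

\medskip
\emph{Sufficiency.} If $K^2\geq6$, then $S$ is toric. For an invariant flag, the monomials of a given degree in the Cox ring have distinct values, so the variables form a Khovanskii basis.

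Let $2\leq K^2\leq5$. The nef cone is rational polyhedral, and nef classes are semiample. We will choose a line $C$ and a point $p\in C$ with the following property.
\begin{itemize}
\item[$(*)$] The primitive generator $N$ of each extremal ray of the nef cone has a section whose restriction to $C$ has divisor $(N\cdot C)\,p$.
\end{itemize}
Granting $(*)$, write an effective divisor as $aC+E$ with $C\not\subset E$. By Zariski decomposition, $E$ is the sum of a non-negative combination of lines different from $C$ and an effective nef $\bQ$-divisor $P$ not containing $C$. The local intersection number of $P$ and $C$ at $p$ lies between $0$ and $P\cdot C$. Hence $\Gamma_\nu(S)$ lies in the cone spanned by the elements $(\nu(\ell);\ell)$ for the lines $\ell$, and by $(0,0;N)$ and $(0,N\cdot C;N)$ for the extremal classes $N$. Each of these has a positive multiple in $\Gamma_\nu(S)$, so Lemma \ref{lem:gordan} applies.

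If $3\leq K^2\leq5$, let $C$ be any line. The class $M:=-K-C$ is nef, with $M^2=K^2-3$ and $M\cdot C=2$. Whenever $N+M$ is big, Kawamata--Viehweg vanishing gives
\[H^1(S,N-C)=H^1(S,K+N+M)=0,\]
so all sections of $N$ on $C\cong\bP^1$ lift to $S$. By the Hodge index theorem, the only other case is $K^2=3$ and $N=M$. Then $|M|$ is a conic bundle of degree two on $C$, and $(*)$ holds if $p$ is a ramification point.

If $K^2=2$, let $C$ and $C'$ be lines tangent at $p$, so that $C+C'=-K$. If $N\cdot C'\geq1$, then $N+C'$ is nef and big, and we conclude as before. If $N\cdot C'=0$, then $N\cdot C=-K\cdot N\geq2$. Choose a section of $\cO_C(N-C')\subset\cO_{C+C'}(N)$ with divisor $(N\cdot C-2)\,p$. As a section of $N|_C$ it has divisor $(N\cdot C)\,p$. It lifts from $C+C'$ to $S$, because $N$ is big or a conic class and so $H^1(S,K+N)=0$. This proves $(*)$. \qed

\begin{remark}
Theorem \ref{thm:fiber} cannot obstruct finite generation on a Fano variety, since the general fiber of a fibration by curves is then rational. We do not know whether a general del Pezzo surface of degree one has a valuation of full rank, necessarily not given by an admissible flag on the surface itself, whose global semigroup is finitely generated.
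\end{remark}

\end{document}
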